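\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,esint}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}
\title[Multiple speeds and higher dimensions]{Traveling combustion fronts:\\ multiple speeds and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A flame crossing a periodic solid is described by a free boundary system which couples the heat equation with a forced mean curvature motion. Alibaud and Namah proved that in the plane this system has a bounded traveling wave, and left uniqueness open. We show that uniqueness fails for every degenerate kinetics, in particular for every Arrhenius law: a stack of two materials can carry arbitrarily many waves, with widely separated speeds. We then treat dimension three and higher. Finely structured media have exactly one bounded wave, whereas some fibred media have none. In every medium we construct a wave with positive speed, whose front may be unbounded and obeys the burning law in its irreversible form.
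\end{abstract}

\maketitle

\section{Introduction}

We study a flame traveling through a solid $\R_x\times\R^d_y$ whose composition is periodic in $y$ and independent of $x$. The case $d=1$ is a plane striated medium, and $d=2$ is a three-dimensional fibred medium. The fresh region $\{x<\xi(y,t)\}$ and its temperature $T$ evolve according to
\begin{equation}\label{model}
\begin{cases}
T_t-\triangle T=0, & x<\xi(y,t),\\[.5ex]
V=R(y)K(T)-\kappa,\quad \frac{\partial T}{\partial\nu}=V, & x=\xi(y,t),\\[.5ex]
T\to0, & \text{as }x\to-\infty.
\end{cases}
\end{equation}
Here $\nu$ is the unit normal pointing out of the fresh region and $V$ is the speed of the front in the direction $-\nu$. The mean curvature $\kappa$ is the sum of the principal curvatures, and is nonnegative when the burnt region is convex. The function $R$ is the combustion rate of the material and $K$ is the kinetics, the main example being the Arrhenius law $K(T)=Ae^{-B/T}$. We refer to \cite{BFNS,ChNa97,IFB} for the physical background.

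\medskip

Write $\T^d=\R^d/\mathbb Z^d$ and
\[
W[\psi]:=\sqrt{1+|\nabla\psi|^2},\qquad \M\psi:=\Div\big(\nabla\psi/W[\psi]\big).
\]
A traveling wave solution (TWS) has the form $\xi=-ct+\psi(y)$, $T=u(x+ct,y)$, with $y\in\T^d$. In $\Omega:=\{x<\psi(y)\}\subset\R\times\T^d$ its temperature solves
\begin{equation}\label{heat}
\begin{cases}
c\,u_x-\triangle u=0 & \text{in }\Omega,\\[.5ex]
\frac{\partial u}{\partial \nu}=c\,\nu_x & \text{on }\Gamma:=\partial\Omega,\\[.5ex]
u\to0 & \text{as }x\to-\infty,
\end{cases}
\end{equation}
where $\nu_x=1/W[\psi]$ is the first component of $\nu$. Its profile solves
\begin{equation}\label{front}
\M\psi+\frac{c}{W[\psi]}=R(y)\,K\big(u(\psi(y),y)\big).
\end{equation}

When $K$ is constant, \eqref{front} decouples from \eqref{heat}. If moreover $d=1$, Chen and Namah \cite{ChNa97} proved that there is exactly one wave. For the coupled system with $d=1$, Alibaud and Namah obtained a wave in \cite{IFB} when the period is small or $K$ degenerates very weakly at zero. In \cite{AN} they removed both restrictions. Two basic questions remain. The first, raised in the introduction of \cite{IFB}, is whether the wave is unique, and so whether a medium has a well-defined burning speed. The second is what happens in three-dimensional space. There, to our knowledge, only the decoupled equation has been studied \cite{LiSo,CeNo,CaMo,GaKi}.

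We address both questions under the hypotheses of \cite{AN}:
\begin{equation}\label{hyp}
\begin{cases}
R:\T^d\to\R\text{ is measurable and }0<R_m\le R\le R_M,\\
K:[0,\infty)\to[0,K_M]\text{ is continuous, nondecreasing, and }K>0\text{ on }(0,\infty).
\end{cases}
\end{equation}
The kinetics is called \emph{degenerate} if $K(0)=0$. The weak form of \eqref{heat} is
\begin{equation}\label{weak}
\int_\Omega\big(c\,u_x\varphi+\nabla u\cdot\nabla\varphi\big)=c\int_\Omega\varphi_x\qquad\text{for all }\varphi\in C_c^\infty(\R\times\T^d).
\end{equation}
If $\psi$ is Lipschitz, the right-hand side equals $c\int_{\T^d}\varphi(\psi(y),y)\,dy$. Written in this way, \eqref{weak} extends to all $\varphi\in H^1(\Omega)$ when $u\in H^1(\Omega)$.

\begin{definition}
A \emph{bounded TWS} is a triplet $(c,\psi,u)$ such that $c>0$, $\psi\in W^{2,p}(\T^d)$ for all $p<\infty$, $u\in H^1(\Omega)$ satisfies \eqref{weak}, and \eqref{front} holds a.e. Waves which differ by a translation in $x$ are identified.
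\end{definition}

For $d=1$ this is the notion used in \cite{IFB,AN}. Our first result answers the uniqueness question in the negative.

\begin{theorem}[Multiple speeds]\label{thm:mult}
Let $d=1$ and let $K$ be any degenerate kinetics as in \eqref{hyp}. Let $R_m>0$, $N\ge2$ and $Q>1$. Then there are $R_M>R_m$ and a step function $R:\T\to\{R_m,R_M\}$, with finitely many steps, for which there exist $N$ bounded TWS whose speeds satisfy
\[
c_{j+1}\ge Q\,c_j,\qquad j=1,\dots,N-1.
\]
\end{theorem}

The same then holds for every $d$, with a medium depending on one variable.

For $d\ge2$ we shall see that bounded waves need not exist. We therefore let $\psi$ take the value $+\infty$, as Cesaroni and Novaga \cite{CeNo} did for the decoupled equation. We also allow $\Gamma$ to contain \emph{walls}, that is, parts where $\nu_x=0$. Let $R_*(y):=\lim_{r\downarrow0}\essinf_{B(y,r)}R$.

\begin{definition}\label{def:gen}
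Let $c>0$, let $\psi:\T^d\to[0,+\infty]$ be lower semicontinuous with $\min\psi=0$, and set $\Omega=\{x<\psi(y)\}$, $\Gamma=\partial\Omega$. We call $(c,\psi,u)$ a \emph{generalized TWS} if there is a closed set $\Sigma\subset\Gamma$, empty for $d\le6$ and of Hausdorff dimension at most $d-7$ otherwise, such that:
\begin{enumerate}[label={\rm(\roman*)}]
\item near each point of $\Gamma\setminus\Sigma$, in suitable orthonormal coordinates, $\Omega$ is the subgraph of a function which is in $W^{2,p}$ for all $p<\infty$;
\item $u\in C(\overline\Omega\setminus\Sigma)$, $0\le u\le e^{cx}$, $\nabla u\in L^2(\Omega)$, and \eqref{weak} holds;
\item almost everywhere for the surface measure on $\Gamma$,
\begin{equation}\label{law}
c\,\nu_x=R\,K(u)-\kappa\ \text{ where }\nu_x>0,\qquad R_*K(u)\le\kappa\ \text{ where }\nu_x=0.
\end{equation}
\end{enumerate}
\end{definition}

By the area formula, walls project onto a null subset of $\T^d$. So a generalized TWS solves \eqref{front} a.e. in $\{\psi<\infty\}$. The inequality in \eqref{law} is an additional requirement, which says that walls have no tendency to advance. For continuous $R$, \eqref{law} reads $V=(RK(u)-\kappa)^+$. This is the law in \eqref{model} for a burnt material which cannot become fresh again.

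Define
\[
c_M:=R_MK_M,\qquad c_*:=\int_0^\infty\!\!\int_0^{|\{R>t\}|}K(s)\,ds\,dt\ \ge\ c_0:=R_m\int_0^1K(s)\,ds>0 .
\]

\begin{theorem}[Existence in any dimension]\label{thm:ex}
For every $d\ge1$ and all $R,K$ satisfying \eqref{hyp}, there exists a generalized TWS with $c_*\le c\le c_M$.
\end{theorem}

The last result shows that both bounded and unbounded fronts occur. Note that a medium of period $\ell$ reduces by scaling to a medium of period one with rate $\ell R$. A small $R_M$ thus corresponds to a fine structure.

\begin{theorem}[Bounded fronts and fingers]\label{thm:dich}
Assume \eqref{hyp}.
\begin{enumerate}[label={\rm(\alph*)}]
\item There is $\varepsilon=\varepsilon(d,K)>0$ such that a bounded TWS exists whenever $R_M\le\varepsilon$. It is then the only bounded TWS if $K$ is locally Lipschitz on $(0,\infty)$.
\item Let $d\ge2$ and $R_0>0$. Let $\omega\ne\emptyset,\T^d$ be a smooth open subset of $\T^d$ whose boundary has mean curvature $>R_0K_M$ everywhere. There is $C_\omega$, depending only on $\omega$ and $R_0K_M$, with the following property. If $R\le R_0$ outside $\omega$ and $c_*>C_\omega$, then no bounded TWS exists. If in addition $d\le6$, every wave as in Theorem \ref{thm:ex} has $\psi=+\infty$ outside $\overline\omega$.
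\end{enumerate}
\end{theorem}

For example, let $d=2$ and let $\omega$ be a disc of radius less than $\min\{\frac12,\frac1{R_mK_M}\}$. Take $R=R_M$ in $\omega$ and $R=R_m$ elsewhere. Since $c_*\ge R_M\int_0^{|\omega|}K$, part (b) applies for large $R_M$. The flame then runs along the fibres and leaves the surrounding material unburnt. Hence the main theorem of \cite{AN} fails in three dimensions for every kinetics.

\medskip

Let us comment on the proofs. The waves of Theorem \ref{thm:mult} are led by thin fingers. As is familiar from Ivantsov's needle crystals \cite{Iva}, the temperature at the head of a finger of width $\delta$ is governed by the P\'eclet number $c\delta$. We nest $N$ layers so that thinner layers drive faster and hotter fingers. A given wave is too cold to be affected by the thinner layers, and too fast to be affected by the thicker ones. The composition of the layers and the $N$ waves are found together, by a single fixed point argument.

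In Theorem \ref{thm:ex}, the coupling rules out the variational method of \cite{CeNo}, and there is no bound on the slope of the front. We add a small zero order term, as is usual for cell problems (see e.g. \cite{LiSo}), and we replace $K(u)$ on the front by a Lipschitz upper envelope. The limit is taken with the theory of almost minimal boundaries, which is also used in \cite{CeNo}. The upper envelope is what produces the inequality on the walls. The curvature obstruction behind Theorem \ref{thm:dich}(b) is the one found by Caffarelli and Monneau \cite{CaMo} for the decoupled equation. The new point there is that a fibre cannot cool down enough to escape it.

We do not study the stability of the waves, and we do not know whether walls can always be avoided in smooth media.

\medskip

Sections \ref{sec:speed}, \ref{sec:finger} and \ref{sec:pen} each contain one key lemma: a lower bound for the speed, two-sided bounds for the temperature of a finger, and the solvability of a penalized problem. The three theorems are proved in Sections \ref{sec:mult}, \ref{sec:ex} and \ref{sec:dich}. Linear elliptic estimates are collected in the appendix.

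\section{Distribution of the temperature on the front}\label{sec:speed}

We shall use the following facts on \eqref{heat}. They are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:lin}
Let $c>0$ and $\psi\in W^{1,\infty}(\T^d)$. Then \eqref{weak} has a unique solution $u\in H^1(\Omega)$, and $u\in C(\overline\Omega)$. Denote by $v=v[c,\psi]$ the function $y\mapsto u(\psi(y),y)$. Then
\begin{gather}
e^{c(x-\max\psi)}\le u\le e^{c(x-\min\psi)},\label{exp}\\
\int_{\T^d}v=1,\qquad\int_\Omega|\nabla u|^2\le c,\label{mean}\\
\frac{c^2}4\int_\Omega e^{-cx}u^2\le\int_\Omega e^{-cx}|\nabla u|^2\le c\int_{\T^d}e^{-c\psi}.\label{weight}
\end{gather}
If $c_n\to c$ and $\psi_n\to\psi$ uniformly with bounded Lipschitz constants, then $v[c_n,\psi_n]\to v[c,\psi]$ uniformly.
\end{lemma}

The first key lemma says that no part of the front can be too cold. It localizes the estimate of \cite[Section 2]{AN}, and uses the same test functions.

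\begin{lemma}[Lower bound for the speed]\label{lem:speed}
Assume \eqref{hyp}. For all $c>0$ and $\psi\in W^{1,\infty}(\T^d)$,
\[
\int_{\T^d}R\,K(v[c,\psi])\ge c_*.
\]
In particular, every bounded TWS has $c\ge c_*$.
\end{lemma}

\begin{proof}
Fix $s\ge0$ and let $g(t):=\min\{k(t-s)^+,1\}$, $G(t):=\int_0^tg$. Taking $\varphi=g(u)$ in \eqref{weak} gives
\[
c\int_{\T^d}G(v)+\int_\Omega g'(u)|\nabla u|^2=c\int_{\T^d}g(v).
\]
Drop the second term and let $k\to\infty$. By \eqref{mean}, $|\{v>s\}|\ge\int(v-s)^+\ge1-s$. Hence, for every measurable $\omega\subset\T^d$,
\[
\int_\omega K(v)\ge K(0)|\omega|+\int_0^\infty(|\omega|-s)^+\,dK(s)=\int_0^{|\omega|}K(s)\,ds .
\]
Choose $\omega=\{R>t\}$ and integrate in $t$ to get the first assertion. The second one follows by integrating \eqref{front} over $\T^d$, since $W\ge1$.
\end{proof}

\section{Temperature at the head of a thin finger}\label{sec:finger}

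In this section $d=1$, and $\theta:=\arctan\psi'$ is the angle of the front. It is essential in the next lemma that the constant does not depend on any bound for the slope or the curvature.

\begin{lemma}[Bounds in terms of the P\'eclet number]\label{lem:finger}
There is an absolute constant $C_0$ with the following property. Let $c\ge1$ and $\delta>0$ be such that $\gamma:=c\delta\le\frac1{100}$. Let $\psi\in W^{2,\infty}(\T)$ be even, with $\psi(0)=0$ and
\begin{equation}\label{angle}
|\theta|\le\tfrac\pi6\ \text{ on }[0,\delta],\qquad\theta\ge-\tfrac\pi6\ \text{ on }[\delta,2\delta].
\end{equation}
Let $v=v[c,\psi]$, and define $y_1\in(\delta,\frac32\delta]$ by $\int_\delta^{y_1}W[\psi]\,dy=\frac\delta2$.
\begin{enumerate}[label={\rm(\alph*)}]
\item We have $v\ge\gamma/C_0$ on $[\delta,y_1]$.
\item If moreover $\psi\ge-\delta$ on $\T$ and $c\int_\T e^{-c\psi}\le30\gamma$, then $v\le C_0\gamma^{1/4}$ on $[-\frac\delta2,\frac\delta2]$.
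\end{enumerate}
\end{lemma}

\begin{proof}
The letter $C$ stands for absolute constants.

(a) On $[0,2\delta]$ we have $|\theta-\frac\pi6|\le\frac\pi3$. This part of the front is therefore a $\sqrt3$-Lipschitz graph in coordinates rotated by $\frac\pi6$. Let $\mathcal A$ be the arc of the front lying over $[\frac\delta2,y_1]$. Its length is at most $2\delta$. For $X\in\mathcal A$ the ball $B(X,\frac\delta2)$ lies in $\{0<y<2\delta\}$, so Lemma \ref{lem:loc} of the appendix applies in it with $L=\sqrt3$. With $\sigma$ as in that lemma, put $r:=\sigma\delta/2$ and $D(X):=\Omega\cap B(X,r)$. Then
\[
\fint_{D(X)}u\le C\inf_{D(X)}u\qquad\text{for all }X\in\mathcal A.
\]
If $X,X'\in\mathcal A$ and $|X-X'|\le r/2$, then $|D(X)\cap D(X')|\ge\delta^2/C$. It follows that $\inf_{D(X)}u\le C\inf_{D(X')}u$. Start from $X_0:=(\psi(\frac\delta2),\frac\delta2)$. After a bounded number of such steps we obtain
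\begin{equation}\label{chain}
\fint_{D(X_0)}u\le C\min_{\mathcal A}u .
\end{equation}

It remains to bound the left-hand side from below. Let $I$ be the interval of length $r/2$ centered at $\frac\delta2$, and let
\[
E:=\{(x,y);\ y\in I,\ \psi(y)-|I|<x<\psi(y)\}\subset D(X_0).
\]
Take a cut-off function $\zeta$ equal to $1$ on $B(X_0,r)$ and supported in $B(X_0,2r)$, with $0\le\zeta\le1$ and $|\nabla\zeta|\le C/\delta$. By \eqref{exp}, $\varphi=\zeta^2/u$ is admissible in \eqref{weak}. Young's inequality then gives
\[
c\int_I\frac{dy}v+\frac12\int_E|\nabla\log u|^2\le C\int\big(|\nabla\zeta|^2+c^2\zeta^2\big)\le C .
\]
The bound on the first term and Jensen's inequality give $\fint_I\log v\ge\log\gamma-C$. Integrating along the lines $\{y=\text{const}\}$, we also have
\[
\Big|\fint_E\log u-\fint_I\log v\Big|\le\|(\log u)_x\|_{L^2(E)}\le C .
\]
By Jensen's inequality again, $\fint_Eu\ge\gamma/C$. Together with \eqref{chain}, this proves (a).

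\smallskip

(b) Consider the sets
\begin{align*}
S&:=(-2\delta-\tfrac1c,-2\delta)\times(-\tfrac1{2c},\tfrac1{2c}),\qquad S':=(-3\delta,-2\delta)\times(-\tfrac\delta2,\tfrac\delta2),\\
D&:=\{(x,y);\ |y|<\delta,\ \psi(y)-5\delta<x<\psi(y)\}.
\end{align*}
They lie in $\Omega\cap\{x\le\delta\}$, and $S'\subset S\cap D$. By \eqref{weight},
\[
\int_{S\cup D}\big(|\nabla u|^2+c^2u^2\big)\le C\gamma .
\]
The embedding $H^1\subset L^8$ on the square $S$ gives $(\fint_Su^8)^{1/8}\le C\gamma^{1/2}$. Since $|S|/|S'|=\gamma^{-2}$, H\"older's inequality yields $\fint_{S'}u\le C\gamma^{1/4}$. By \eqref{angle}, $D$ is the image of a rectangle with sides $2\delta$ and $5\delta$ under a uniformly bi-Lipschitz map. Poincar\'e's inequality thus gives
\[
\Big(\fint_Du^2\Big)^{1/2}\le\fint_{S'}u+C\|\nabla u\|_{L^2(D)}\le C\gamma^{1/4}.
\]
If $X=(\psi(y),y)$ with $|y|\le\frac\delta2$, then $\Omega\cap B(X,\frac\delta2)\subset D$. Lemma \ref{lem:loc} gives $u(X)\le C(\gamma^{1/4}+\gamma)$, which proves (b).
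\end{proof}

\section{A penalized problem}\label{sec:pen}

We return to an arbitrary $d\ge1$. Let $R_n$ be the convolution of $R$ with a nonnegative mollifier supported in a ball of radius $1/n$ about the origin. For $g\in C(\T^d)$, set
\[
S_ng(y):=\max_{z\in\T^d}\big\{g(z)-n\dist(y,z)\big\}.
\]
This function is $n$-Lipschitz, and $g\le S_ng\le\max g$.

\begin{lemma}[Approximate waves]\label{lem:pen}
Assume \eqref{hyp}. For every $n\ge1$ there are $c_n\in[c_0,c_M]$ and $\psi_n\in C^2(\T^d)$, with $\min\psi_n=0$, such that
\begin{equation}\label{pen}
\M\psi_n+\frac{c_n}{W[\psi_n]}=R_nh_n+\frac{\psi_n}n,\qquad h_n:=S_n\big(K(v[c_n,\psi_n])\big).
\end{equation}
Moreover $|\M\psi_n|\le2c_M$ and $\liminf c_n\ge c_*$.
\end{lemma}

\begin{proof}
First fix $c>0$ and a Lipschitz function $H$, and consider
\begin{equation}\label{frozen}
\M\psi+\frac c{W[\psi]}-\frac\psi n=H\quad\text{on }\T^d.
\end{equation}
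Suppose that $\psi,\tilde\psi\in C^2$ solve \eqref{frozen} with data $H,\tilde H$. At a maximum of $\psi-\tilde\psi$ the gradients agree and the Hessians are ordered. Hence $\psi-\tilde\psi\le n\max(\tilde H-H)$. This gives uniqueness. Comparing $\psi$ with $0$ and with its own translates, it also gives
\[
|\psi|\le n\|H-c\|_\infty,\qquad|\nabla\psi|\le n\Lip H .
\]
The equation is then uniformly elliptic, and \cite[Thm. 13.1]{GT} and the Schauder estimates bound $\psi$ in $C^{2,1/2}$. The linearized operator has zero order coefficient $-1/n$ and is therefore invertible. The continuity method, applied with data $tH+(1-t)c$ and starting from $\psi=0$, shows that \eqref{frozen} is solvable. By compactness and uniqueness, $\psi\in C^2$ depends continuously on $(c,H)\in(0,\infty)\times C(\T^d)$ as long as $\Lip H$ stays bounded.

Now consider the compact convex set
\[
[c_0,c_M]\times\{h\in C(\T^d);\ 0\le h\le K_M,\ \Lip h\le n\}.
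\]
Given $(c,h)$ in this set, solve \eqref{frozen} with $H=R_nh$, and map $(c,h)$ to
\[
\Big(\pi_{[c_0,c_M]}(c-\min\psi),\ S_n\big(K(v[c,\psi])\big)\Big).
\]
Here and below, $\pi_J$ is the nearest point projection onto the interval $J$. This map is continuous by Lemma \ref{lem:lin}, so it has a fixed point by Schauder's theorem. Let $\psi$ and $v$ correspond to the fixed point. Integrating \eqref{frozen} gives
\begin{equation}\label{intpen}
c\ge\int_{\T^d}R_nK(v)+\frac1n\int_{\T^d}\psi .
\end{equation}
If $\min\psi>0$, then $c=c_0$. But \eqref{intpen} and Lemma \ref{lem:speed}, used with the constant rate $R_m$, give $c>c_0$. If $\min\psi<0$, then $c=c_M$. But \eqref{frozen} at a minimum of $\psi$ gives $c\le R_nh+\psi/n<c_M$. Therefore $\min\psi=0$.

At a maximum of $\psi$, \eqref{frozen} gives $\psi/n\le c$. So $0\le\psi/n\le c_M$ everywhere, and $|\M\psi|\le2c_M$. Finally, \eqref{intpen} and Lemma \ref{lem:speed} give $c\ge c_*-K_M\|R_n-R\|_{L^1}$.
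\end{proof}

\section{Proof of Theorem \ref{thm:mult}}\label{sec:mult}

Here $d=1$. We need two known results.

The first is due to Chen and Namah \cite{ChNa97}; see also \cite[Section 2.1]{IFB}. If $H$ is measurable on $\T$ and $0<k\le H\le k'$, there is a unique pair $(s,\psi)\in\R\times W^{2,\infty}(\T)$ such that $\psi(0)=0$ and $\M\psi+s/W[\psi]=H$. It satisfies $k\le s\le k'$ and $|\psi'|\le k'/k$. In terms of $\theta=\arctan\psi'$, the equation reads
\begin{equation}\label{ode}
\theta'=\frac H{\cos\theta}-s,\qquad\text{or equivalently}\qquad(\sin\theta)'=H-s\cos\theta .
\end{equation}
By uniqueness, $\psi$ is even when $H$ is even, and then $\theta(0)=\theta(\frac12)=0$. By compactness and uniqueness, $H\mapsto(s,\psi)$ is continuous from $\{k\le H\le k'\}$, with the weak-$*$ topology, into $\R\times C^1(\T)$.

The second is due to Alibaud and Namah \cite[Sections 3 and 4]{AN}. Given a compact interval $J\subset(0,\infty)$ and a continuous function $G$, there is $\alpha>0$ such that, for $\psi\in W^{2,\infty}(\T)$,
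\begin{equation}\label{alpha}
c\in J\ \text{ and }\ |\psi''|\le G(\psi')\text{ a.e.}\quad\Longrightarrow\quad v[c,\psi]\ge\alpha .
\end{equation}

\bigskip

{\bf Step 1:} {\it Choice of the scales.}

\smallskip

\noindent We first choose P\'eclet numbers $\gamma_N,\gamma_{N-1},\dots,\gamma_1\in(0,\frac1{100}]$, in this order. Write
\[
a_j:=\gamma_j/C_0,\qquad b_j:=2C_0\gamma_j^{1/4}.
\]
Take $\gamma_N=\frac1{100}$. Since $K(0)=0$, each following $\gamma_j$ can be taken so small that
\begin{equation}\label{cold}
K(b_j)\sum_{i>j}\frac{10}{K(a_i)}\le\frac1{10}.
\end{equation}
We next choose the speeds $c_1,\dots,c_N$, in this order. Write
\[
\delta_j:=\frac{\gamma_j}{c_j},\qquad P_j:=\frac{10}{\delta_jK(a_j)},\qquad P_0:=R_m .
\]
Take each $c_j$ so large that
\begin{equation}\label{fast}
c_j\ge4\pi,\qquad K_MP_{j-1}\le\gamma_jc_j,\qquad P_j>P_{j-1},
\end{equation}
and, if $j\ge2$, so that $c_j\ge Qc_{j-1}$ and $\delta_j\le\delta_{j-1}/4$. Set $R_M:=P_N$. The layers $I_j:=\{\delta_j<|y|<2\delta_j\}$ are disjoint, and $I_i\subset\{|y|\le\delta_j/2\}$ for $i>j$.

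For $\rho\in\mathcal P:=\prod_{j=1}^N[R_m,P_j]$, let $R^\infty_\rho$ be equal to $\rho_j$ on $I_j$ and to $R_m$ outside the layers. For an integer $n\ge1$ we define an even two-valued medium $R^n_\rho$ as follows. Cut each $(\delta_j,2\delta_j)$ into $n$ equal intervals. Put $R^n_\rho=R_M$ on the first fraction $\frac{\rho_j-R_m}{R_M-R_m}$ of each of them, and $R^n_\rho=R_m$ on the rest of $[0,\frac12]$. For fixed $n$, the map $\rho\mapsto R^n_\rho$ is continuous in $L^1$. If $n\to\infty$ and $\rho^n\to\rho$, then $R^n_{\rho^n}\rightharpoonup R^\infty_\rho$ weakly-$*$.

\bigskip

{\bf Step 2:} {\it A fixed point for the medium and the waves.}

\smallskip

\noindent Let $\alpha$ be given by \eqref{alpha} for $J=[c_1,c_N]$ and $G(p)=2R_MK_M(1+p^2)^{3/2}$. Let $\mathcal V$ be the set of even functions $w\in C(\T)$ with $w\ge\alpha$. Introduce the truncated kinetics
\[
K_j(y,t):=\begin{cases}K(\min\{t,b_j\})&\text{if }|y|\le\delta_j/2,\\ K(t)&\text{otherwise.}\end{cases}
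\]
Let $1\le n\le\infty$ and $(\rho,w)\in\mathcal P\times\mathcal V^N$. For each $j$, let $(s_j,\psi_j)$ solve \eqref{ode} with
\[
H_j(y):=R^n_\rho(y)\,K_j(y,w_j(y)).
\]
These forcing terms are even, and lie between a fixed positive constant and $R_MK_M$. Define
\[
\Phi_n(\rho,w):=\Big(\big(\pi_{[R_m,P_j]}(\rho_j+c_j-s_j)\big)_j,\ \big(v[c_j,\psi_j]\big)_j\Big).
\]
Observe that the temperature is computed with the target speed $c_j$, and not with $s_j$.

By \eqref{alpha}, $\Phi_n$ maps the closed convex set $\mathcal P\times\mathcal V^N$ into itself. The profiles $\psi_j$ have uniformly bounded slopes. So, by Lemma \ref{lem:lin}, the maps $\Phi_n$ are continuous and their images lie in one compact set. By Schauder's theorem, $\Phi_n$ has a fixed point $(\rho^n,w^n)$ for each finite $n$. A subsequence converges to some $(\rho,w)$. The corresponding forcing terms converge weakly-$*$, so $(\rho,w)$ is a fixed point of $\Phi_\infty$.

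At a fixed point of any $\Phi_n$, the definition of the projection gives
\begin{equation}\label{sign}
s_j>c_j\ \Rightarrow\ \rho_j=R_m,\qquad\qquad s_j<c_j\ \Rightarrow\ \rho_j=P_j .
\end{equation}

\bigskip

{\bf Step 3:} {\it The constraints are not active.}

\smallskip

\noindent We show that the fixed point $(\rho,w)$ of $\Phi_\infty$ satisfies, for every $j$,
\begin{equation}\label{inactive}
R_m<\rho_j<P_j\qquad\text{and}\qquad w_j\le b_j/2\ \text{ on }\{|y|\le\delta_j/2\}.
\end{equation}
Fix $j$, and drop this index from $c,\delta,\gamma,s,\psi,H$. By \eqref{fast}, $R_mK_M\delta\le\gamma^2$. Using the truncation and \eqref{cold} on the thinner layers, and \eqref{fast} on the thicker ones, we get
\begin{gather}
\int_0^\delta H\le R_mK_M\delta+K(b_j)\sum_{i>j}P_i\delta_i\le\gamma^2+\frac1{10},\label{inner}\\
H\le K_MP_{j-1}\le\gamma c\quad\text{on }[2\delta,\tfrac12].\label{outer}
\end{gather}
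Let $\theta_*:=\arccos(2\gamma)$.

\begin{claim}\label{cl1}
If $s\ge c$, then $\theta\ge0$ on $[2\delta,\frac12]$, $\theta\ge\theta_*$ on $[2\delta,\frac14]$, and $\rho_j>R_m$.
\end{claim}

\noindent By \eqref{ode} and \eqref{outer}, $\theta'\le-c/2$ at almost every point of $[2\delta,\frac12]$ where $|\theta|\le\theta_*$. Going backwards from $\theta(\frac12)=0$, we find
\[
\theta(y)\ge\min\big\{\theta_*,\tfrac c2(\tfrac12-y)\big\}\quad\text{on }[2\delta,\tfrac12].
\]
Since $c\ge4\pi$, the two bounds on $\theta$ follow. If we had $\rho_j=R_m$, then \eqref{ode} and \eqref{inner} would give
\[
\sin\theta(2\delta)\le\int_0^{2\delta}H\le2\gamma^2+\frac1{10}<\sin\theta_*,
\]
which is a contradiction.

\begin{claim}\label{cl2}
If $s\le c$, then $\theta\ge-2\gamma$ on $[0,2\delta]$, \eqref{angle} holds, and $\rho_j<P_j$.
\end{claim}

\noindent The first bound follows from $\theta(0)=0$ and $\theta'\ge-c$. By \eqref{inner}, $\sin\theta\le\frac15$ on $[0,\delta]$, so \eqref{angle} holds. Lemma \ref{lem:finger}(a) then gives $w_j=v[c,\psi]\ge a_j$ on $[\delta,y_1]$. If we had $\rho_j=P_j$, then $H\ge P_jK(a_j)=10/\delta$ on $(\delta,y_1)$. By \eqref{ode},
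\[
\theta(y_1)-\theta(\delta)=\int_\delta^{y_1}\big(H\,W[\psi]-s\big)\,dy\ge5-\frac\gamma2>\pi .
\]
This is impossible, because $|\theta|<\frac\pi2$.

\medskip

The two claims and \eqref{sign} exclude both $s>c$ and $s<c$. So $s=c$, and the conclusions of both claims hold. In particular $R_m<\rho_j<P_j$.

We now check the hypotheses of Lemma \ref{lem:finger}(b). On $[0,2\delta]$ we have $\psi\ge-2\delta\tan(2\gamma)\ge-\delta$. On $[2\delta,\frac12]$ the function $\psi$ is nondecreasing, and $\psi'\ge\tan\theta_*\ge\frac1{4\gamma}$ on $[2\delta,\frac14]$. Therefore $\psi\ge-\delta$ on $\T$, and
\[
c\int_0^{2\delta}e^{-c\psi}\le2\gamma e^\gamma,\qquad c\int_{2\delta}^{1/4}e^{-c\psi}\le4\gamma e^\gamma,\qquad\int_{1/4}^{1/2}e^{-c\psi}\le2\int_{1/8}^{1/4}e^{-c\psi}.
\]
Hence $c\int_\T e^{-c\psi}\le28\gamma e^\gamma\le30\gamma$. Lemma \ref{lem:finger}(b) completes the proof of \eqref{inactive}.

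\bigskip

{\bf Step 4:} {\it Conclusion.}

\smallskip

\noindent By \eqref{inactive}, there is a finite $n$ such that, for every $j$, we have $R_m<\rho^n_j<P_j$ and $w^n_j\le b_j$ on $\{|y|\le\delta_j/2\}$. Consider the fixed point $(\rho^n,w^n)$ and set $R:=R^n_{\rho^n}$. By \eqref{sign}, $s_j=c_j$ for all $j$. The truncations have no effect, so $H_j=R\,K(v[c_j,\psi_j])$. Thus each $(c_j,\psi_j)$, together with its temperature, is a bounded TWS in the same medium $R$. \qed

\begin{remark}
The $N$ fronts have temperature at least $\alpha$. They remain solutions when $K$ is replaced by $\max\{K,K(\alpha)\}$. Uniqueness therefore also fails in the class of kinetics with a positive lower bound considered in \cite{IFB}.
\end{remark}

\section{Proof of Theorem \ref{thm:ex}}\label{sec:ex}

Let $(c_n,\psi_n)$ be given by Lemma \ref{lem:pen}, and let $\Omega_n$, $\Gamma_n$, $u_n$, $v_n$ be the associated domains, fronts, temperatures and traces. We pass to subsequences without relabeling, and we may assume that $c_n\to c\in[c_*,c_M]$.

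\bigskip

{\bf Step 1:} {\it The limiting front.}

\smallskip

\noindent The vector field $(1,-\nabla\psi_n)/W[\psi_n]$ is defined on the whole of $\R\times\T^d$. It has unit length, it equals $\nu$ on $\Gamma_n$, and its divergence $-\M\psi_n$ is bounded by $2c_M$. By the divergence theorem,
\begin{equation}\label{almost}
\Per(\Omega_n;B)\le\Per(F;B)+2c_M\,|\Omega_n\Delta F|
\end{equation}
for every small ball $B$ and every set $F$ of locally finite perimeter with $\Omega_n\Delta F\Subset B$.

We use the compactness and regularity theory for sets satisfying \eqref{almost}, see \cite[Chapters 21, 26 and 28]{Maggi}. It gives the following, along a subsequence.
\begin{itemize}
\item The sets $\Omega_n$ converge in $L^1_{\rm loc}$ to an open set $\Omega$ whose boundary $\Gamma$ has zero Lebesgue measure. Moreover $\Gamma_n\to\Gamma$ locally in the Hausdorff sense.
\item There is a closed set $\Sigma\subset\Gamma$, of the size stated in Definition \ref{def:gen}, with the following property. Each point of $\Gamma\setminus\Sigma$ has a neighborhood in which $\Omega$ and, for large $n$, $\Omega_n$ are the subgraphs of functions $f$ and $f_n$ in the same orthonormal coordinates. The $f_n$ are bounded in $C^{1,1/4}$ and converge to $f$ in $C^1$.
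\end{itemize}
We call such a neighborhood a chart.

Like each $\Omega_n$, the set $\Omega$ contains $\{x<0\}$ and is stable under translations towards $x=-\infty$. Hence $\Omega=\{x<\psi(y)\}$ for a lower semicontinuous $\psi:\T^d\to[0,+\infty]$. Each $\Gamma_n$ meets the compact set $\{x=0\}$. So does $\Gamma$, and thus $\min\psi=0$.

In a chart, the $C^2$ function $f_n$ solves $\M f_n=\kappa_n$, where the mean curvature $\kappa_n$ of $\Gamma_n$ is bounded by $2c_M$. We view this as a linear uniformly elliptic equation with uniformly H\"older coefficients. By \cite[Thm. 9.11]{GT}, $(f_n)$ is bounded in $W^{2,p}_{\rm loc}$ for all $p<\infty$. This proves property (i) of Definition \ref{def:gen}. It also shows that $\kappa_n\rightharpoonup\kappa$ weakly in $L^p_{\rm loc}$ in each chart.

\bigskip

{\bf Step 2:} {\it The limiting temperature.}

\smallskip

\noindent By \eqref{exp} and \eqref{mean}, $0\le u_n\le e^{c_nx}$ and $\int_{\Omega_n}|\nabla u_n|^2\le c_M$. Every compact subset of $\Omega$ lies in $\Omega_n$ for large $n$. By interior estimates, $u_n\to u$ in $C^1_{\rm loc}(\Omega)$, with $0\le u\le e^{cx}$. It follows that $\mathbf 1_{\Omega_n}\nabla u_n\rightharpoonup\mathbf 1_\Omega\nabla u$ weakly in $L^2$, and we can pass to the limit in \eqref{weak}.

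In each chart, Lemma \ref{lem:loc} shows that the $u_n$ are locally equi-H\"older up to $\Gamma_n$. So $u$ extends continuously to $\Gamma\setminus\Sigma$. Moreover $u_n|_{\Gamma_n}\to u|_\Gamma$ locally uniformly in the coordinates of the chart. This proves property (ii).

\bigskip

{\bf Step 3:} {\it The burning law.}

\smallskip

\noindent Since $h_n\ge K(v_n)$ and $\psi_n\ge0$, equation \eqref{pen} implies that
\[
\kappa_n+c_n(\nu_n)_x\ge R_nK(u_n)\quad\text{on }\Gamma_n .
\]
In a chart, the left-hand side converges weakly to $\kappa+c\nu_x$. We have $\liminf R_n(y_n)\ge R_*(y)$ whenever $y_n\to y$. So the pointwise lower limit of the right-hand side is at least $R_*K(u)$. By Fatou's lemma,
\[
\kappa+c\nu_x\ge R_*K(u)\quad\text{a.e. on }\Gamma .
\]
This contains the inequality on the walls.

Now let $(x_0,y_0)\in\Gamma\setminus\Sigma$ be a point where $\nu_x>0$. Near this point, $\Gamma$ and $\Gamma_n$ are graphs in the direction $x$ over a fixed ball $B\ni y_0$, and these graphs converge in $C^1$. Since $\Omega$ and $\Omega_n$ are global subgraphs, the graphs are those of $\psi$ and $\psi_n$. By Steps 1 and 2, after shrinking $B$, we have $\psi_n\rightharpoonup\psi$ in $W^{2,p}(B)$ and $v_n\to v:=u(\psi(\cdot),\cdot)$ uniformly in $B$. The maximum which defines $h_n(y)$ is attained within distance $K_M/n$ of $y$. Therefore $h_n\to K(v)$ locally uniformly in $B$. Also $R_n\to R$ in $L^1$, and $\psi_n/n\to0$ uniformly in $B$. Passing to the limit in \eqref{pen}, we obtain \eqref{front} a.e. in $B$. This proves property (iii). \qed

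\section{Proof of Theorem \ref{thm:dich}}\label{sec:dich}

We begin with an observation used in both parts. Suppose that $\psi\in W^{2,p}$, $p>d$, satisfies $\M\psi+c/W[\psi]\le\lambda$ a.e. near $y_0$, where $\lambda$ is a constant. Suppose also that $\phi$ is smooth and that $\psi-\phi$ has a local minimum at $y_0$. Then $\nabla\psi(y_0)=\nabla\phi(y_0)$. By Bony's maximum principle \cite{Bony}, the essential upper limit of $\M\psi$ at $y_0$ is at least $\M\phi(y_0)$. Hence
\begin{equation}\label{touch}
c\le W[\phi](y_0)\,\big(\lambda-\M\phi(y_0)\big).
\end{equation}
With $\phi=0$, this shows that every bounded TWS has $c\le c_M$, and so $|\M\psi|\le c_M$.

\begin{proof}[Proof of (b)]
Let $D:=\T^d\setminus\overline\omega$ and $t(y):=\dist(y,\omega)$. Choose $\phi\in C^\infty(D)$ equal to $\log t$ near $\partial\omega$. There,
\[
\M\phi=\frac{\triangle t}{(1+t^2)^{1/2}}-\frac t{(1+t^2)^{3/2}} .
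\]
As $t\to0$, this tends to the mean curvature of $\partial\omega$. So $\M\phi>R_0K_M$ near $\partial\omega$, and
\[
C_\omega:=\sup_DW[\phi]\,(R_0K_M-\M\phi)<\infty .
\]

Consider a generalized TWS with $\Sigma=\emptyset$, and suppose that $\psi$ is finite at some point of $D$. The function $\psi-\phi$ is lower semicontinuous on $D$, and it tends to $+\infty$ at $\partial D$ because $\psi\ge0$. It thus has a finite minimum $m$ at some $y_0\in D$. The set $\{x<\phi(y)+m,\ y\in D\}$ lies in $\Omega$ and touches $\Gamma$ at $(\psi(y_0),y_0)$. So $\nu_x>0$ at this point. Near $y_0$, $\psi$ is therefore a $W^{2,p}$ solution of \eqref{front}. By \eqref{touch} with $\lambda=R_0K_M$, we get $c\le C_\omega$.

Consequently, if $c_*>C_\omega$, any generalized TWS with $\Sigma=\emptyset$ and $c\ge c_*$ has $\psi=+\infty$ on $D$. This is the second assertion. By \eqref{exp} and Lemma \ref{lem:speed}, a bounded TWS normalized by $\min\psi=0$ would be such a wave. So none exists.
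\end{proof}

\begin{proof}[Proof of (a)]
Consider $\M$ as a map from $W^{2,2d}(\T^d)$ to $L^{2d}(\T^d)$, both spaces being restricted to functions with zero mean. It is of class $C^1$, and its derivative at $0$ is the Laplacian. By the inverse function theorem there is $\eta=\eta(d)\in(0,1]$ such that every $g$ with zero mean and $|g|\le\eta$ equals $\M\phi$ for some $\phi$ with $\|\phi\|_{C^{1,1/2}}\le1$ and zero mean. Since $p\mapsto p/\sqrt{1+|p|^2}$ is strictly monotone, $\M\psi=\M\phi$ implies that $\psi-\phi$ is constant. Thus
\begin{equation}\label{flat}
|\M\psi|\le\eta\quad\Longrightarrow\quad\Big\|\psi-\int_{\T^d}\psi\Big\|_{C^{1,1/2}}\le1 .
\end{equation}
Assume that $2c_M\le\eta$. Then \eqref{flat} applies to the $\psi_n$ of Lemma \ref{lem:pen}, and a subsequence converges in $C^1(\T^d)$. In Section \ref{sec:ex}, every point of $\Gamma$ then has a chart and satisfies $\nu_x>0$. The limit is a bounded TWS.

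For uniqueness, let $(c_i,\psi_i,u_i)$, $i=1,2$, be bounded TWS with $\int\psi_i=0$, and let $v_i$ be their traces. By \eqref{flat}, $\|\psi_i\|_{C^{1,1/2}}\le1$. By \eqref{exp}, $v_i$ takes values in $[e^{-2},e^2]$. Let $L$ be the Lipschitz constant of $K$ on this interval, and set
\[
m:=|c_1-c_2|+\|\nabla(\psi_1-\psi_2)\|_{L^2}.
\]
Below, $C$ depends only on $d$.

The function $z_i:=u_i-e^{c_ix}$ solves the first equation of \eqref{heat}, with normal derivative $g_i\nu_x$ where $g_i:=c_i(1-e^{c_i\psi_i})$. By \eqref{exp}, $|z_i|\le Cc_ie^{c_ix}$. The $C^{1,1/2}$ estimates for the conormal problem \cite[Chapter 5]{Lie} and interior estimates give the same bound for $|\nabla z_i|$. So $Z_i(x,y):=z_i(x+\psi_i(y),y)$, defined for $x\le0$, satisfies
\begin{equation}\label{Zb}
|Z_i(0,y)|^2+\int_{-\infty}^0\big(Z_i^2+|\nabla Z_i|^2\big)\,dx\le C\quad\text{for all }y.
\end{equation}
Moreover, for all $\varphi\in H^1(\{x<0\})$,
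\[
\int_{x<0}\big(c_i(Z_i)_x\varphi+A_i\nabla Z_i\cdot\nabla\varphi\big)=\int_{\T^d}g_i\,\varphi(0,\cdot),
\]
where $A_i$ is the symmetric matrix of the quadratic form $p_x^2+|p_y-p_x\nabla\psi_i|^2$. Subtract these two identities and take $\varphi=Z:=Z_1-Z_2$. Since $\int Z_xZ\ge0$,
\[
\int A_1\nabla Z\cdot\nabla Z\le\int_{\T^d}(g_1-g_2)Z(0,\cdot)-(c_1-c_2)\int(Z_2)_xZ-\int(A_1-A_2)\nabla Z_2\cdot\nabla Z .
\]
Integrate the middle term by parts in $x$ and use \eqref{Zb}. This gives
\[
\|\nabla Z\|_{L^2}^2\le Cm\big(\|Z(0,\cdot)\|_{L^2}+\|\nabla Z\|_{L^2}\big).
\]
By \eqref{mean}, the mean of $Z(0,\cdot)$ is $\int(e^{c_2\psi_2}-e^{c_1\psi_1})$, whose modulus is at most $Cm$. The trace and Poincar\'e inequalities on $(-1,0)\times\T^d$ then give $\|Z(0,\cdot)\|_{L^2}\le C(m+\|\nabla Z\|_{L^2})$. Hence $\|\nabla Z\|_{L^2}\le Cm$, and $\|v_1-v_2\|_{L^2}\le Cm$.

Subtracting the two equations \eqref{front}, we now find
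\[
\M\psi_1-\M\psi_2+\frac{c_1-c_2}{W[\psi_1]}=f,\qquad\|f\|_{L^2}\le CR_M(K_M+L)\,m .
\]
Integration over $\T^d$ gives $|c_1-c_2|\le C\|f\|_{L^2}$. Testing with $\psi_1-\psi_2$ then gives $m\le C\|f\|_{L^2}$. So $m=0$ as soon as $R_M$ is small enough.
\end{proof}

\appendix

\section{Linear estimates for the temperature}\label{app}

The local estimates below rest on a reflection across the front, as in \cite{Nit,IFB,AN}.

\begin{lemma}\label{lem:loc}
Given $L\ge0$, there are $\sigma,\beta\in(0,\frac14)$ and $C$, depending only on $d$ and $L$, with the following property. Let $X\in\partial\Omega$, $r\le\frac14$ and $0<cr\le1$. Write $D_t:=\Omega\cap B(X,t)$. Assume that in $B(X,r)$ the set $\Omega$ coincides with the subgraph of an $L$-Lipschitz function in some orthonormal coordinates, and that $\nu_x\ge0$ a.e. on $\partial\Omega\cap B(X,r)$. Let $0\le u\in H^1(D_r)$ satisfy \eqref{weak} for all $\varphi$ supported in $B(X,r)$. Then
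\[
\sup_{D_{\sigma r}}u+r^\beta[u]_{C^\beta(D_{\sigma r})}\le C\Big(\fint_{D_r}u^2\Big)^{1/2}+Ccr,\qquad\fint_{D_{\sigma r}}u\le C\inf_{D_{\sigma r}}u .
\]
\end{lemma}

\begin{proof}
Flatten the boundary by a shear, which is bi-Lipschitz and preserves volume. Extend $u$ by even reflection. In a ball of radius $r/C$ the extension $\tilde u$ satisfies, for all test functions $\varphi$,
\[
\int\big(A\nabla\tilde u\cdot\nabla\varphi+\varphi\,b\cdot\nabla\tilde u\big)=\int F\cdot\nabla\varphi .
\]
Here $A$ is bounded and uniformly elliptic, with constants depending on $L$, and $|b|,|F|\le Cc$. The first estimate follows from \cite[Thms. 8.17 and 8.24]{GT} after scaling. In the original variables the right-hand side equals $2c\int_{\partial\Omega}\varphi\,\nu_x$, which is nonnegative for $\varphi\ge0$. So $\tilde u$ is a nonnegative supersolution of the homogeneous equation. The second estimate is then the weak Harnack inequality \cite[Thm. 8.18]{GT}.
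\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lin}]
Let $\mathcal H$ be the Hilbert space of functions $w$ such that $\int_\Omega e^{-cx}(w^2+|\nabla w|^2)<\infty$. It is contained in $H^1(\Omega)$, because $\psi$ is bounded. For $w\in\mathcal H$ and a.e. $y$, we have $\int_{-\infty}^{\psi}(e^{-cx}w^2)_x\,dx\ge0$ and $w(\psi,y)=\int_{-\infty}^\psi w_x\,dx$. The Cauchy--Schwarz inequality turns these two facts into
\begin{equation}\label{hardy}
\frac{c^2}4\int_\Omega e^{-cx}w^2\le\int_\Omega e^{-cx}w_x^2,\qquad c\int_{\T^d}e^{-c\psi}w(\psi,y)^2\,dy\le\int_\Omega e^{-cx}w_x^2 .
\end{equation}
By the Lax--Milgram theorem there is $u\in\mathcal H$ such that
\[
\int_\Omega e^{-cx}\nabla u\cdot\nabla w=c\int_{\T^d}e^{-c\psi}w(\psi,y)\,dy\qquad\text{for all }w\in\mathcal H .
\]
The choice $w=e^{cx}\varphi$ gives \eqref{weak}. The choice $w=e^{cx}$ gives $\int v=1$. The choice $w=u$, combined with \eqref{hardy}, gives \eqref{weight}. Taking $\varphi=u$ in \eqref{weak}, we get $\frac c2\int v^2+\int|\nabla u|^2=c$, which completes \eqref{mean}.

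Next, suppose that $z\in H^1(\Omega)$ satisfies \eqref{weak} with right-hand side $\int_{\T^d}g\,\varphi(\psi,y)\,dy$, where $g\le0$. Taking $\varphi=z^+$ shows that $z\le0$. This gives uniqueness. It also gives \eqref{exp}, since $e^{c(x-a)}$ corresponds to $g=ce^{c(\psi-a)}$, while $u$ corresponds to $g=c$. Continuity up to the front follows from Lemma \ref{lem:loc}.

Finally, let $(c_n,\psi_n)\to(c,\psi)$ as in the statement. By \eqref{exp} and Lemma \ref{lem:loc}, the temperatures $u_n$ are equi-H\"older up to their fronts. By \eqref{mean}, their gradients are bounded in $L^2$. Any limit of a subsequence belongs to $H^1(\Omega)$ and satisfies \eqref{weak}, so it equals $u$. The uniform convergence of the traces follows.
\end{proof}

\end{document}
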